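\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}\newcommand{\bA}{\mathbb A}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\fo}{\mathfrak o}
\newcommand{\pd}{\mathrm{perfd}}
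\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Bertini theorems in mixed characteristic]{Bertini theorems for perfectoid pure and BCM-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bertini theorems for the mixed characteristic counterparts of strongly $F$-regular and $F$-pure singularities. Over a complete discrete valuation ring with algebraically closed residue field, BCM-regularity of pairs passes to general hyperplane sections. So does perfectoid purity, for schemes that are quasi-Gorenstein or $\bQ$-Gorenstein of index prime to $p$. The main step is to show that perfectoid purity spreads from the generic fibers of a family to the general ones. We do this by detecting it with finitely many Hodge--Tate periods.
\end{abstract}
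\maketitle

\section{Introduction}

Induction on dimension in birational geometry requires classes of singularities that are stable under general hyperplane sections. In characteristic $p>0$, Schwede and Zhang proved that strongly $F$-regular and $F$-pure singularities are such classes, and that $F$-injective singularities are not \cite{SZ}. The picture has since been filled in. There are Bertini theorems for the $F$-signature, for the Hilbert--Kunz multiplicity, and for singularities that are both $F$-rational and $F$-pure \cite{CRST,DS,DPS}. There are counterexamples for test ideals and for $F$-rationality \cite{Byd,PS}.

In mixed characteristic the corresponding classes are the \emph{BCM-regular} singularities of \cite{MS} and the \emph{perfectoid pure} singularities of \cite{Pure,Pairs}. They are klt and log canonical, respectively, in the normal log $\bQ$-Gorenstein case. Bertini theorems over a discrete valuation ring are available for regularity and normality \cite{GK,Plus}, but as far as we know there was none for these two classes, even for hypersurfaces. We prove one here.

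Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with algebraically closed residue field $k$. A statement holds for a \emph{general} hyperplane of $\bP^N_V$ if it holds for every hyperplane whose reduction lies in some fixed dense open subset of $(\bP^N_k)^\vee$. Here is the simplest case.

\vskip 6pt\noindent{\bf Corollary \ref{cor.easy}.} {\it Let $X\subseteq\bP^N_V$ be flat over $V$. If $X$ is Gorenstein and perfectoid pure (respectively, $\bQ$-Gorenstein and BCM-regular), then a general hyperplane section of $X$ is perfectoid pure (respectively, BCM-regular).}\vskip 6pt

The full statement allows pairs and more general linear systems.

\vskip 6pt\noindent{\bf Theorem \ref{thm.main}.} {\it Let $X$ be flat and of finite type over $V$, let $\Delta\geq0$ be a $\bQ$-divisor on $X$, and let $\phi:X\to\bP^N_V$ be a $V$-morphism with separably generated residue field extensions. Assume one of the following.
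\begin{itemize}
\item[(i)] $X$ is normal, $K_X+\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is BCM-regular.
\item[(ii)] $X$ is quasi-Gorenstein but not necessarily normal, $\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is perfectoid pure.
\item[(iii)] $X$ is normal and $\bQ$-Gorenstein of index prime to $p$, $\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is perfectoid pure.
\end{itemize}
Then for a general hyperplane $H$, the pair $(\phi^{-1}(H),\Delta|_{\phi^{-1}(H)})$ is BCM-regular in case {\rm(i)} and perfectoid pure in cases {\rm(ii)} and {\rm(iii)}.}\vskip 6pt

Nothing is assumed about the special fiber $X_k$, which may be non-reduced. So the theorem cannot be obtained by applying \cite{SZ} to $X_k$ and lifting.

Like \cite{SZ}, we follow the strategy of Cumino, Greco and Manaresi \cite{CGM}. It asks for ascent along flat maps with regular fibers (A1), and for spreading out from generic to general fibers (A2). For perfectoid purity, (A1) was recently proved in \cite[Theorem C]{Pairs}. Our main contribution is (A2), of which the following is a special case.

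\vskip 6pt\noindent{\bf Theorem \ref{thm.A2}.} {\it Let $T$ be smooth over $V$ with irreducible special fiber, and let $\cY\to T$ be flat and of finite type with Gorenstein fibers. If the fibers over the generic points of $T$ (in the sense of Section \ref{sec.CGM}) are perfectoid pure, then so is $\cY_t$ for general $t\in T(V)$.}\vskip 6pt

In characteristic $p$, (A2) is proved by spreading out a single Frobenius splitting. Perfectoid purity has no evident finite witness. It says that a socle class is nonzero in the local cohomology of a ring that is far from finitely presented, and a priori this is a countable list of conditions; compare \cite{Yos}.

We produce a finite witness in two steps. In Section \ref{sec.global} we show that a local cohomology class survives in a perfectoid algebra exactly when an associated class in the cohomology of the structure sheaf of an auxiliary \emph{projective} scheme does. This uses Bhatt's vanishing theorem and a perverse truncation. In Section \ref{sec.periods} we show that survival of such global classes is decided by the valuations of finitely many Hodge--Tate periods, uniformly in a family. The BCM-regular case is softer and needs only ultraproducts.

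\begin{remark}
In characteristic $p$ no hypothesis on the canonical divisor is needed \cite[Theorem 6.1]{SZ}. We do not know whether the hypotheses on $K_X$ in (ii) and (iii) can be removed; see Section \ref{sec.questions}.
\end{remark}

\section{Background and notation}

We write $\varpi$ for a uniformizer of $V$, $K$ for its fraction field, and $\overline V$ for its integral closure in $\overline K$. The $p$-adic completion of $\overline V$ is $\fo$, with maximal ideal $\n$ and fraction field $C$. An \emph{extension} of $V$ is a complete discrete valuation ring $V'\supseteq V$ with uniformizer $\varpi$ and algebraically closed residue field. Everything proved for $V$ applies to its extensions. The letter $q$ denotes a power of $p$, and $(-)^+$ denotes absolute integral closure.

\subsection{Perfectoid rings}
We use the following known results.

\begin{itemize}
\item[(F1)] Products of perfectoid rings are perfectoid, as are their completions at finitely generated ideals containing $p$. After $p$-completion, so are their localizations, filtered colimits, and tensor products over perfectoid rings, and so are absolutely integrally closed domains. See \cite[\S2.1]{CS}.

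\item[(F2)] An integral algebra $S$ over a perfectoid ring $B$ has a universal map $S\to S_\pd$ to a perfectoid ring, compatible with base change in $B$. For an ideal $I$, the map $B\to(B/I)_\pd$ is surjective, and its kernel $I_\pd$ depends only on $\sqrt I$. For ideals $I,J$, the sequence
\[
0\to(B/IJ)_\pd\to(B/I)_\pd\oplus(B/J)_\pd\to(B/(I+J))_\pd\to0
\]
is exact. If $S$ is finite, finitely presented, and \'etale away from a finitely generated ideal $J$, then $S\to S_\pd$ is an isomorphism away from $V(J)$. See \cite[7.4, 8.12--8.14, 10.9, 10.11]{BS}.

\item[(F3)] If $y\in B$ has compatible $p$-power roots, then $(y)_\pd$ is the derived $p$-completion of
\[
(y^{1/p^\infty})\cong\varinjlim\big(B\xrightarrow{y^{1-1/p}}B\xrightarrow{y^{1/p-1/p^2}}\cdots\big).
\]
If $a,b\in B$ and $a^i\in b^jB$ with $0<i<j$, then $a\in bB$. See \cite[\S2.1]{Pairs}.

\item[(F4)] (Andr\'e's flatness lemma.) A perfectoid ring $B$ has a $p$-completely faithfully flat perfectoid extension in which every monic polynomial has a root. If $S$ is a faithfully flat $B$-algebra and $L_{S/B}$ has Tor-amplitude in $[-1,0]$, then some perfectoid $S$-algebra is $p$-completely faithfully flat over $B$. See \cite[7.11, 7.14]{BS}.

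\item[(F5)] (Bhatt; Hochster--Huneke in characteristic $p$.) Let $W$ be an integral projective $V$-scheme of Krull dimension $w$, let $x\in W$ be a closed point, and let $L$ be an ample line bundle. Then $H^j_x(\cO_{W^+})=0$ and $H^j(R\Gamma_{(p)}R\Gamma(W^+,L^{-1}))=0$ for $j<w$. If $A$ is an excellent regular domain, then $A\to A^+$ is $p$-completely faithfully flat. See \cite{Bhatt,Plus,HH92}.
\end{itemize}

\begin{lemma}\label{lem.diff}
Let $B$ be perfectoid, let $y\in B$ have compatible $p$-power roots, and let $r\geq1$. There is a natural $B$-linear map $\big(B[z]/(z^{r+1}-y^rz)\big)_\pd\to(y)_\pd$ sending $z$ to $y$.
\end{lemma}
\begin{proof}
The ring maps to $B$ given by $z\mapsto y$ and $z\mapsto0$ agree modulo $(y)_\pd$, by the universal property. Take their difference.
\end{proof}

\subsection{Definitions of the singularities}
Let $(R,\m)$ be an excellent local ring of dimension $d$ and residue characteristic $p$, with canonical module $\omega$. It is \emph{quasi-Gorenstein} if $\omega\cong R$. Then $H^d_\m(R)$ is the injective hull $E_R$ of the residue field. Recall that a linear map $R\to M$ is pure exactly when the socle of $E_R$ has nonzero image in $E_R\otimes M$.

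\begin{definition}[\cite{Pure,Pairs}]
Let $\Delta=\frac1r\Div(g)$ with $g\in R$ a nonzerodivisor. The pair $(R,\Delta)$ is \emph{perfectoid pure} if there is a perfectoid $R$-algebra $B$, and an $r$th root $y\in B$ of $g$ with compatible $p$-power roots, such that $R\to B$, $1\mapsto y^{1-1/q}$, is pure for every $q$.
\end{definition}

For $g=1$ this says that $R$ is pure in some perfectoid ring. By (F1), the condition localizes at primes containing $p$. An effective $\bQ$-Cartier divisor always means one that is locally of the form $\frac1r\Div(g)$.

We say that a class in $H^d_\m(R)$ \emph{survives} if it has nonzero image in $H^d_\m(B)$ for some perfectoid $R$-algebra $B$. If $g\in\m$, put $R^\dagger=R[v]/(v^{r+1}-gv)$, which is a local ring. If $g$ is a unit, put $R^\dagger=R$ and $v=1$.

\begin{lemma}\label{lem.class}
Let $R$ be quasi-Gorenstein, and let $s$ generate the socle of $H^d_\m(R)$. Then $(R,\Delta)$ is perfectoid pure if and only if $vs\in H^d_\m(R^\dagger)$ survives.
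\end{lemma}
\begin{proof}
If $g$ is a unit this follows from (F4), so let $g\in\m$. Given $B$ and $y$ as in the definition, $ys$ is nonzero in $H^d_\m((y)_\pd)$ by (F3). By Lemma \ref{lem.diff}, $vs$ survives in $(B\otimes_RR^\dagger)_\pd$.

Conversely, let $vs$ survive in $B$. By (F4) we may assume that $B$ contains a root $y$ of the required kind. Since $v^{ir+1}=y^{ir}v$ for all $i$, (F3) gives $v\in y^{1-1/q}B$. Hence $y^{1-1/q}s\neq0$.
\end{proof}

Now let $R$ be normal of mixed characteristic, with $\Delta\geq0$ and $r(K_R+\Delta)=\Div(f)$. Multiplication by $f$ gives a nonzero map $\mu:\omega^{\otimes r}\to R$, and conversely such a map determines $\Delta$. Multiplication by $f^{1/r}$ gives a map $\omega\to\widehat R^+$, which sends $u$ to an $r$th root of $\mu(u^{\otimes r})$.

\begin{definition}[\cite{MS}]
The pair $(R,\Delta)$ is \emph{BCM-regular} if the induced map $H^d_\m(\omega)\to H^d_\m(B)$ is injective for every perfectoid big Cohen--Macaulay $\widehat R^+$-algebra $B$.
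\end{definition}

Such an $R$ is Cohen--Macaulay. Suppose $R$ is Cohen--Macaulay, $\mathbf x$ is a system of parameters, and $u\in\omega$ generates the socle of $\omega/\mathbf x\omega$. Then BCM-regularity says that
\begin{equation}\label{eq.bcm}
\mu(u^{\otimes r})^{1/r}\notin\mathbf xB\quad\text{for all such $B$.}
\end{equation}
We need three further facts. If one system of parameters is a regular sequence on an algebra, then its completion is a balanced big Cohen--Macaulay algebra \cite[8.5.3]{BH}. Every perfectoid big Cohen--Macaulay $\widehat R$-algebra containing compatible $p$-power roots of $p$ maps to one that is an $\widehat R^+$-algebra \cite[Theorem G]{MS}. Finally, for pairs of finite type over $V$ the BCM test ideals at points of the special fiber come from one coherent sheaf \cite{Test}, \cite[Theorem C]{MS}, so BCM-regularity can be checked at closed points.

A pair of finite type over $V$ is called perfectoid pure or BCM-regular if it is so at every point of its special fiber.

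\section{Cumino--Greco--Manaresi over a discrete valuation ring}\label{sec.CGM}

A \emph{base} is a connected smooth affine $V$-scheme $T=\Spec A$ whose special fiber is irreducible, with generic point $\eta$. To \emph{shrink} $T$ is to invert an element of $A\setminus\varpi A$. A \emph{generic point} of $T$ is a point $t\in T(V')$, for some extension $V'$, whose reduction lies over $\eta$. The fibers over such points play the role of the geometric generic fiber. A statement holds for \emph{general} $t$ if it holds for all $t\in T(V)$ after shrinking $T$. For a property $\mathcal P$ of pairs, the axioms of \cite{CGM} become:
\begin{itemize}
\item[(A1)] $\mathcal P$ ascends along flat local maps with regular fibers.
\item[(A2)] If the fibers of a flat family over all generic points of a base are $\mathcal P$, then so is the general fiber.
\end{itemize}
The next two lemmas connect these axioms with hyperplane sections. Let $X$ be affine, flat and of pure relative dimension $n+1$ over $V$. Let $\phi:X\to\bP^N_V$ have separably generated residue field extensions. Let $T$ be a standard affine chart of $(\bP^N_V)^\vee$, and let $\cH\subseteq X\times T$ be the universal hyperplane section.

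\begin{lemma}[cf.\ \cite{CGM}]\label{lem.generic}
After shrinking $T$, the map $\cH\to T$ is flat with fibers of pure dimension $n$. For every generic point $t$, the map $\cH_t\to X$ is flat with regular fibers.
\end{lemma}
\begin{proof}
The scheme $\cH$ is smooth over $X$, so it is flat over $V$. It is therefore flat over the discrete valuation ring $A_{(\varpi)}$, and the first claim follows by spreading out. The map $A_{(\varpi)}\to V'$ is flat, and hence so is $\cH_t\to X$.

Let $z\in X$ lie over $\kappa\in\{k,K\}$. The hyperplane $t$ is generic over $\kappa$ in either case. Let $W$ be the smooth locus of the closure of $\phi(z)$ in $\bP^N_\kappa$. By the classical Bertini theorem, $t$ cuts out a smooth scheme on the base change of $W$. The fiber of $\cH_t$ over $z$ is obtained from this scheme by localizing and then making the separably generated extension $\kappa(\phi(z))\subseteq\kappa(z)$. So it is regular.
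\end{proof}

\begin{lemma}\label{lem.general}
For general $t$, the divisor $\cH_t\subseteq X$ avoids any given finite set of points of $X$, and its canonical module is locally isomorphic to $\omega_X|_{\cH_t}$. If $X$ is normal and Cohen--Macaulay, then so is $\cH_t$.
\end{lemma}
\begin{proof}
To avoid $z\in X$, it suffices that the hyperplane miss one closed point of $\overline{\{\phi(z)\}}$. Embed $X$ in an affine space $\bA$ with codimension $c$. Avoiding the associated points of $\cO_X$ and of $\mathcal Ext^{c+1}(\cO_X,\cO_\bA)$ gives the claim about canonical modules.

It remains to check regularity in codimension one. On the generic fiber this is Bertini's theorem in characteristic zero. It applies to general $t$ because the closure of a proper closed subset of $T_K$ does not contain $\eta$. Now let $z$ be a generic point of the special fiber of $\cH_t$. By the first claim we may assume that $X$ is regular at $z$. We may also assume that $z$ lies in an open subset $Z$ of $(X_k)_{\rm red}$ that is smooth over a smooth subvariety of $\bP^N_k$. Then $\cH_t\cap Z$ is a smooth divisor in $Z$, so the equation of $\cH_t$ is not in $\m_z^2$.
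\end{proof}

\section{\textnormal{(A1)} for perfectoid pure and BCM-regular pairs}

For perfectoid purity, the next result is essentially contained in \cite[Theorem C]{Pairs}. We include a short proof of the form we need.

\begin{proposition}\label{prop.A1}
Let $(R,\m)\to S$ be a flat local map of excellent local rings of mixed characteristic, with regular fibers. If $(R,\Delta)$ is perfectoid pure (respectively, BCM-regular), then so is its pullback $(S,\Delta_S)$.
\end{proposition}
\begin{proof}
Let $\mathbf w=w_1,\dots,w_c$ lift a regular system of parameters of $S/\m S$.

Suppose $(R,\Delta)$ is perfectoid pure, with witnesses $B$ and $y$. Put $R_1=R[\mathbf W]_{(\m,\mathbf W)}$ and map $W_i\mapsto w_i$. The map $R_1\to S$ is flat, and its closed fiber is a field. By \cite[Lemma 7.10]{HH94}, $E_{R_1}=E_R\otimes H^c_{\mathbf W}(R_1)$ and $E_S=E_{R_1}\otimes S$. Both socles are generated by $s'=s\otimes(W_1\cdots W_c)^{-1}$, where $s$ generates the socle of $E_R$.

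Let $B_1$ be the $p$-completion of $B[\mathbf W^{1/p^\infty}]\otimes_{R[\mathbf W]}R_1$. Then $y^{1-1/q}s'\neq0$ in $E_{R_1}\otimes B_1$ for all $q$. The complex $L_{S/R}$ has Tor-amplitude in $[-1,0]$ because the fibers are regular \cite{Avr}. By the transitivity triangle, so does $L_{S/R_1}$. Hence (F4) gives a perfectoid algebra $B_2$ over $B_1\otimes_{R_1}S$ that is $p$-completely faithfully flat over $B_1$. The classes $y^{1-1/q}s'$ remain nonzero in $E_S\otimes_SB_2=E_{R_1}\otimes_{R_1}B_2$.

Now suppose $(R,\Delta)$ is BCM-regular, and take $\mathbf x$ and $u$ as in \eqref{eq.bcm}. The ring $S$ is normal and Cohen--Macaulay, $\omega_S=\omega\otimes S$, and $u$ generates the socle of $\omega_S/(\mathbf x,\mathbf w)\omega_S$. Suppose that $\mu(u^{\otimes r})^{1/r}\in(\mathbf x,\mathbf w)B$ for a perfectoid big Cohen--Macaulay $\widehat S^+$-algebra $B$, which we may take to be complete. The sequence $\mathbf x$ is regular on each $B/(\mathbf w^{1/q})$, hence on $B/(\mathbf w^{1/p^\infty})$. The $\m$-adic completion $B'$ of this last ring is a perfectoid big Cohen--Macaulay $\widehat R^+$-algebra with $\mu(u^{\otimes r})^{1/r}\in\mathbf xB'$. This contradicts \eqref{eq.bcm}.
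\end{proof}

\section{Globalizing a local cohomology class}\label{sec.global}

Let $P=\bP^m_V$, with coordinates $y_0,\dots,y_m$. Let $P_e\to P$ be the cover with coordinates $y_i^{1/p^e}$, and let $P_\infty=\varprojlim(P_e)_{\overline V}$. Choose a factorization of $\nu:P^+\to P$ through $P_\infty$. Both schemes are perfectoid after $p$-completion, and both carry line bundles $\cO(a)$ for $a\in\bZ[1/p]$. Using (F2) on affine charts, define
\[
\cB_Z=(\cO_Z\otimes_{\cO_P}\cO_{P_\infty})_\pd\ \text{ for $Z$ finite over $P$},\qquad
\cB^+_E=(\cO_E)_\pd\ \text{ for $E\subseteq P^+$ closed}.
\]
For $W\subseteq P$ closed, write $\widetilde W=\nu^{-1}(W)$ and $\cB^+_W=\cB^+_{\widetilde W}$. We push all these sheaves forward to $P$ when taking cohomology. The symbol $H^j_{(p)}$ denotes global cohomology with supports in the special fiber. Like $H^j_x$ for a closed point $x$, it is unchanged by derived $p$-completion. If $\dim Z_k\leq n$, then
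\[
H^{n+1}_{(p)}(\cO_Z)=H^n(\cO_Z)\otimes\bQ_p/\bZ_p,\qquad H^{n+1}_{(p)}(\cB_Z)=H^n(\cB_Z)\otimes\bQ_p/\bZ_p .
\]

Fix a closed subscheme $X\subseteq P$ with $\dim X_k\leq n$, and put $d=n+1$. Fix a closed point $x\in X$ with $y_0(x)\neq0$, and a class $\xi\in H^d_x(\cO_X)$. For an integer $D>0$, let $\zeta\in H^d_{(p)}(\cO_X(-D))$ be the image of $\xi/y_0^D$. For a form $F$ of degree $(p-1)D$ over $V$, let
\[
X_F=\{z^p=Fz\}=\Spec_X\bigoplus_{j=0}^{p-1}\cO_X(-jD)\,z^j .
\]
Then $z\zeta$ is a class in the \emph{untwisted} group $H^d_{(p)}(\cO_{X_F})$.

\begin{theorem}\label{thm.global}
\begin{itemize}
\item[(a)] If $z\zeta$ is nonzero in $H^d_{(p)}(\cB_{X_F})$ for some $D$ and $F$, then $\xi$ survives.
\item[(b)] If $\xi$ survives and $D\gg0$, then $z\zeta$ is nonzero in $H^d_{(p)}(\cB_{X_F})$ for every $F$ whose reduction avoids a countable union of proper closed subsets of the space of forms over $k$.
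\end{itemize}
\end{theorem}

The difficulty is that $\cB_X^+$ need not be Cohen--Macaulay. We first map it to a complex that is. The functor $\Psi$ below is an elementary variant of the Riemann--Hilbert functor of Bhatt and Lurie (see \cite{Bhatt,Test}), and the truncation is modeled on Gabber's perverse $t$-structure \cite{Gab}.

\begin{proposition}\label{prop.CM}
There is a $p$-complete quasi-coherent complex $\cM$ on $P^+$, with a map $\cB^+_X\to\cM$, such that:
\begin{itemize}
\item[(1)] $H^d_x(\cB^+_X)\to H^d_x(\cM)$ is injective;
\item[(2)] $H^j_x(\cM)=0$ and $H^j_{(p)}(\cM(-a))=0$ for all $j<d$ and all positive $a\in\bZ[1/p]$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a functor on sheaves.}
Let $\mathcal S$ be the derived $\infty$-category of Zariski sheaves of $\fo$-modules on $P^+$. For an $\fo$-module $M$ and a locally closed set $E$, let $M_E$ be the constant sheaf on $E$ extended by zero. The space $P^+$ is spectral of finite Krull dimension. So $\mathcal S$ is the category of $D(\fo)$-valued presheaves on quasi-compact opens that vanish on $\emptyset$ and satisfy Mayer--Vietoris \cite[Theorem 3.12]{CM}.

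By (F2), the assignment $U\mapsto\ker(\widehat\cO_{P^+}\to\cB^+_{P^+\setminus U})$ sends $\emptyset$ to $0$ and Mayer--Vietoris squares to pushouts. It therefore extends to an $\fo$-linear, colimit-preserving functor $\Psi$ from $\mathcal S$ to $p$-complete quasi-coherent complexes on $P^+$. We have $\Psi(\fo_E)=\cB^+_E$ for $E$ closed. This holds by construction if $E$ is constructible, and by filtered colimits in general. For $U$ quasi-compact open and $W\subseteq P$ closed, it follows that
\[
I_{U,W}:=\Psi(\fo_{U\cap\widetilde W})=\ker\big(\cB^+_W\twoheadrightarrow\cB^+_{\widetilde W\setminus U}\big)
\]
is an $\cO_W$-module placed in degree zero.

\emph{Step 2: truncation.}
Call $\mathcal G\in\mathcal S$ \emph{negligible} if $H^j_x(\Psi\mathcal G)=0$ for all $j\geq d$. Negligible objects are closed under colimits and extensions. For $W\subseteq X$ closed of dimension $w$ and $U$ quasi-compact open, the following objects are negligible.
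\begin{itemize}
\item[($\alpha$)] $\fo_{U\cap\widetilde W}[-i]$ for $i<d-w$. Indeed, $H^j_x(I_{U,W})=0$ for $j>w$.
\item[($\beta$)] $(\fo/p)_{U\cap\widetilde W}[w-d]$, if $W$ is integral and flat over $V$. Indeed, $H^w_x(I_{U,W})$ is then $p$-divisible.
\item[($\gamma$)] $\n_{U\cap\widetilde W}[i]$ for all $i$, if $W\subseteq X_k$. Indeed, $I_{U,W}$ is then killed by $\n$, and $\n\otimes^L_\fo k=0$.
\end{itemize}
These objects generate a $t$-structure on $\mathcal S$ \cite[1.4.4.11]{HA}. So there is a triangle $\mathcal G\to\fo_{\widetilde X}\to\cF$ in which $\mathcal G$ is built from them by colimits and extensions, and $\cF$ receives no nonzero map from any of them. Put $\cM=\Psi\cF$. Since $\mathcal G$ is negligible, (1) holds.

The complex $\cF$ is supported on $\widetilde X$. Its orthogonality to ($\alpha$), ($\beta$) and ($\gamma$) gives, in turn:
\begin{itemize}
\item[($\alpha'$)] $H^i_{\widetilde W}(U,\cF)=0$ for $i<d-w$;
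\item[($\beta'$)] $H^{d-w}_{\widetilde W}(U,\cF)$ is a torsion-free $\fo$-module, if $W$ is integral and flat over $V$;
\item[($\gamma'$)] every $H^i_{\widetilde W}(U,\cF)$ is killed by $\n$, if $W\subseteq X_k$.
\end{itemize}

\emph{Step 3: vanishing.}
Let $\Phi$ be either $R\Gamma_x\Psi(-)$ or $R\Gamma_{(p)}(P,\Psi(-)(-a))$ with $a>0$. It is $\fo$-linear and preserves colimits. Let $\cF^W\in\mathcal S$ be the complex of sections of $\cF$ with supports in $\widetilde W$. It is bounded below by ($\alpha'$). We prove that $\Phi(\cF^W)\in D^{\geq d}$ by Noetherian induction on $W$. The case $W=X$ is (2).

Let $\tau$ be the generic point of an irreducible component $W_0$ of $W$, and put $w=\dim W_0$. Let $i$ be the inclusion of the profinite set $\nu^{-1}(\tau)$ in $P^+$. The functor $i_*$ is exact, and there is a triangle
\[
\varinjlim_{W'}\cF^{W'}\to\cF^W\to i_*i^*\cF^{W_0},
\]
where $W'$ runs over the closed subsets of $W$ not containing $\tau$. By induction, it suffices to treat the third term. By ($\alpha'$), it is then enough to show that $\Phi(i_*M)\in D^{\geq d-j}$ for $M=\mathcal H^j(i^*\cF^{W_0})$ and $j\geq d-w$.

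The characteristic functions of clopen subsets of $\nu^{-1}(\tau)$ act on $\Phi(i_*M)$. By compactness, we may check vanishing after passing to the colimit over the clopen neighborhoods of a point $\tau'\in\nu^{-1}(\tau)$. This replaces $i_*M$ by the constant sheaf with value $M_{\tau'}$ on the closure of $\tau'$. That closure is a copy of $W_0^+$. So the colimit is
\[
Q\otimes^L_\fo M_{\tau'},\qquad Q=\Phi(\fo_{W_0^+}),
\]
and $Q\in D^{\geq w}$ by (F5).

If $W_0\subseteq X_k$, then $Q$ is a complex of $k$-vector spaces, and $M_{\tau'}$ is a $k$-vector space by ($\gamma'$). As $k\otimes^L_\fo k=k$, the tensor product lies in $D^{\geq w}$. If $W_0$ is flat over $V$ and $j=d-w$, then $M_{\tau'}$ is flat by ($\beta'$), and the tensor product again lies in $D^{\geq w}$. If $j>d-w$, it lies in $D^{\geq w-1}$ because $\fo$ is a valuation ring. In each case it lies in $D^{\geq d-j}$.
\end{proof}

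\begin{proof}[Proof of Theorem \ref{thm.global}]
For (a), the class $z\zeta$ is the image of $\xi$ under
\[
H^d_x(\cB_X)\to H^d_{(p)}(\cB_X(-D))\xrightarrow{\ z\ }H^d_{(p)}(\cB_{X_F}).
\]
So $\xi$ survives in the $p$-completed stalk of $\cB_X$ at $x$.

For (b), let $\xi$ survive in $B$. Let $A$, $A_\infty$, $A^+$ be the rings of $P$, $P_\infty$, $P^+$ over the chart $y_0\neq0$. The ring $A_\infty$ is obtained from $A$ by successively adjoining roots of monic polynomials. So by (F4) we may assume that $B$ is an $A_\infty$-algebra. Since $A_\infty$ is a union of regular finite extensions of $A$, (F5) shows that $A_\infty\to A^+$ is $p$-completely faithfully flat. Thus $\xi$ survives in $B\widehat\otimes_{A_\infty}A^+$. By the universal property, $\xi\neq0$ in $H^d_x(\cB^+_X)$. It is therefore nonzero in $H^d_x(\cM)$, with $\cM$ as in Proposition \ref{prop.CM}.

Let $E^0\to E^1\to\cdots$ be a bounded complex of finite sums of line bundles $\cO(-a)$ with $a>0$. By Proposition \ref{prop.CM}(2),
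\begin{equation}\label{eq.kos}
H^d_{(p)}(\cM\otimes E^\bullet)=\ker\big(H^d_{(p)}(\cM\otimes E^0)\to H^d_{(p)}(\cM\otimes E^1)\big),
\end{equation}
and the same holds for $H^d_x$. We apply this to two Koszul complexes.

Choose linear forms $\ell_1,\dots,\ell_m$ cutting out $x$ in $P_k$, and $h\geq1$ such that each $\ell_i^h$ kills $\xi$. Let $D>mh$. Take for $E^\bullet$ the Koszul complex on the $\ell_i^h$ with $E^0=\cO(-D)$. Its support meets $P_k$ only in $x$, so $H^d_x$ and $H^d_{(p)}$ agree on $\cM\otimes E^\bullet$. By \eqref{eq.kos}, $\zeta\neq0$ in $H^d_{(p)}(\cM(-D))$.

Next take the Koszul complex on $y_0^{1/q},\dots,y_m^{1/q}$, which is exact. Then \eqref{eq.kos} gives:
\begin{itemize}
\item[($*$)] If $a>(m+1)/q$, no nonzero element of $H^d_{(p)}(\cM(-a))$ is killed by all the $y_i^{1/q}$.
\end{itemize}

Write $F=\sum a_\alpha y^\alpha$. On $P^+$, choose a section $f$ of $\cO(D)$ with $f^{p-1}=F$, together with compatible $p$-power roots. Fix $q=p^e$. We claim that
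\begin{equation}\label{eq.fq}
f^{1-1/q}\zeta=F^{1/p}F^{1/p^2}\cdots F^{1/q}\,\zeta\neq0\quad\text{in }H^d_{(p)}(\cM(-D/q))
\end{equation}
whenever the reduction of $F$ avoids a proper closed subset depending on $q$.

Choose a nonzero $\fo$-multiple $\zeta'$ of $\zeta$ in $H^d_{(p)}(\cM(-D))$ that is killed by $p^{1/q}$. The $p^j$th power of $F^{1/p^j}-\sum a_\alpha^{1/p^j}y^{\alpha/p^j}$ is divisible by $p$. As $P^+$ is normal, this difference is divisible by $p^{1/p^j}$. Hence
\[
f^{1-1/q}\zeta'=\sum_{\alpha_1,\dots,\alpha_e}\Big(\prod_{j=1}^ea_{\alpha_j}^{1/p^j}\Big)\cdot\Big(\prod_{j=1}^ey^{\alpha_j/p^j}\Big)\zeta' .
\]
This is a polynomial in the $a_\alpha^{1/q}$. Distinct sequences $(\alpha_j)$ give distinct monomials, by uniqueness of base $p$ expansions.

Some coefficient of this polynomial is nonzero. To see this, choose $\alpha_1,\alpha_2,\dots$ in order. At stage $j$ we move from the twist $-D/p^{j-1}$ to the twist $-D/p^j$ by $(p-1)D$ multiplications, each by some $y_i^{1/p^j}$. Since $D\geq m+1$, property ($*$) lets us keep the class nonzero each time.

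The coefficients therefore generate a nonzero finitely generated $\fo$-module $Q$. By Nakayama's lemma, our polynomial reduces to a nonzero polynomial with coefficients in the $k$-vector space $Q/\n Q$. This proves \eqref{eq.fq}.

If \eqref{eq.fq} holds for all $q$, then it also holds with $\cB^+_X$ in place of $\cM$. By (F3), $f\zeta$ is nonzero in $H^d_{(p)}((f\cB^+_X)_\pd)$. Lemma \ref{lem.diff} with $r=p-1$ gives a map $\cB_{X_F}\to(f\cB^+_X)_\pd$ that sends $z\zeta$ to $f\zeta$. Hence $z\zeta\neq0$.
\end{proof}

\section{Detecting survival by periods}\label{sec.periods}

Let $Z$ be finite over $P$ with $\dim Z_k\leq n$, and put $Z_e=Z\times_PP_e$. Cohomology with constant coefficients is \'etale cohomology. Set
\begin{align*}
\Lambda_e&=H^n(Z_{e,C},\bZ_p)/\text{torsion},\\
\Lambda&=\{\lambda\in\Lambda_0[1/p]:\text{the pullback of $\lambda$ lies in $\Lambda_e$ for some $e$}\},\\
\Sigma&=\text{the image of the specialization map }{\rm sp}:H^n(Z_k,\bZ_p)\to\Lambda_0 .
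\end{align*}
Scholze's primitive comparison theorem says that for a proper $C$-scheme $Y$, the map
\[
H^j(Y,\bZ/p^r)\otimes\fo\to H^j_v(Y,\cO^+/p^r)
\]
is an \emph{almost isomorphism}: its kernel and cokernel are killed by $\n$. The corresponding statement holds for higher direct images under a proper morphism. See \cite[Theorems 3.13, 3.17]{Survey}, and \cite[\S14]{Diamonds} for the passage to the $v$-topology. In particular there is a \emph{Hodge--Tate period map}
\[
\per:H^n(Z,\cO_Z)\to H^n_v(Z_C,\cO^+)[1/p]=\Lambda_0\otimes C .
\]

\begin{proposition}\label{prop.period}
Let $\theta\in H^n(Z,\cO_Z)$. The class $\theta\otimes p^{-l}$ vanishes in $H^{n+1}_{(p)}(\cB_Z)$ if and only if $p^{-l}\per(\theta)\in\n\Lambda+\fo\Sigma$.
\end{proposition}

\begin{proof}
Let $Z_\infty$ be the perfectoid space that is the generic fiber of $\cB_Z$. By the universal property in (F2), it is the limit of the $Z_{e,C}$ as a diamond. We use three maps.
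\begin{itemize}
\item[(a)] The map $\iota:H^n(\cB_Z)\to H^n_v(Z_\infty,\cO^+)$ is an almost isomorphism, by almost acyclicity of affinoid perfectoid spaces \cite[Proposition 8.8]{Diamonds}.
\item[(b)] The map $\varinjlim_eH^n(Z_{e,C},\bZ/p^r)\otimes\fo\to H^n_v(Z_\infty,\cO^+/p^r)$ is an almost isomorphism, by the comparison theorem and \cite[Proposition 14.9]{Diamonds}.
\item[(c)] The maps of \'etale sheaves $\bZ/p^r\to\cB_Z\otimes^L\bZ/p^r$ on $Z_k$ induce $\beta:H^n(Z_k,\bZ_p)\otimes\fo\to H^n(\cB_Z)$. The composite $\iota\beta$ is given by specialization, and $\beta$ is surjective modulo $\n$.
\end{itemize}
We check the last assertion. The complex $\cB_Z\otimes^L_\fo k$ is the perfection of $\cO_{Z_k}$, and $n$ is the top degree. So Artin--Schreier theory gives $H^n(\cB_Z)/\n=H^n(Z_k,\bF_p)\otimes k$. It also gives $H^{n+1}(Z_k,\bF_p)=0$, so that $H^n(Z_k,\bZ_p)\to H^n(Z_k,\bF_p)$ is onto.

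The class $\theta\otimes p^{-l}$ vanishes exactly when $\theta\in p^lH^n(\cB_Z)$ modulo torsion. If $p^{-l}\per(\theta)\in\n\Lambda+\fo\Sigma$, this follows at once from (a) and (c).

Conversely, suppose $\theta=p^l\theta'$ modulo torsion. By (c), write $\theta'=\beta(\gamma)+c^3\theta''$, where $c\in\n$ and $c^3$ divides $p$. Put $u=p^{-l}\per(\theta)-{\rm sp}(\gamma)$. We must show that $u\in\n\Lambda$.

For $s\gg0$, the element $p^su$ is represented by a class $w\in H^n(Z_C,\bZ_p)\otimes\fo$ whose image in $H^n_v(Z_\infty,\cO^+)$ is $p^sc^3\iota(\theta'')$. Reduce modulo $p^{s+1}$. By (b), $c\,\iota(\theta'')$ comes from some $w'\in H^n(Z_{e,C},\bZ/p^{s+1})\otimes\fo$. By (b) again, after increasing $e$ we have
\[
cw=p^sc^3w'\quad\text{in }H^n(Z_{e,C},\bZ/p^{s+1})\otimes\fo .
\]
Let $\chi:\Lambda_e\to\bZ_p$ be linear. Since $\bZ/p^{s+1}$ is self-injective, the reduction of $\chi$ extends from $H^n(Z_{e,C},\bZ_p)/p^{s+1}$ to $H^n(Z_{e,C},\bZ/p^{s+1})$. Applying this extension gives $cp^s\chi(u)\in p^sc^3\fo$, so $\chi(u)\in\n$. Thus $u$ pulls back into $\n\Lambda_e$.

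Finally, $\Lambda_0[1/p]/\Lambda$ injects into $\varinjlim_e\Lambda_e[1/p]/\Lambda_e$. Tensoring with the flat $\bZ_p$-module $\n$ shows that $u\in\n\Lambda$.
\end{proof}

We now let $Z$ vary. Let $T=\Spec A$ be a base, and fix a point $\eta^+$ of $T^+=\Spec A^+$ over $\eta$. A \emph{good lift} of $t\in T(V')$ is an extension of $t$ to a map $t^+:A^+\to\overline{V'}$ whose closed point lies in the closure of $\eta^+$. Good lifts exist. Indeed, take any extension of $t$. By going down, its closed point lies in the closure of some point over $\eta$, and all such points are conjugate under $\operatorname{Aut}(A^+/A)$.

\begin{theorem}\label{thm.periods}
Let $\cZ$ be finite over $\bP^m_T$, with fibers over $T$ of dimension at most $n$. Let $\theta_1,\dots,\theta_h$ generate $H^n(\cZ,\cO_\cZ)$, and fix $l\geq0$. After shrinking $T$, there are integers $0\leq\rho'\leq\rho$ and elements $\pi_{bj}\in A^+[1/p]$, for $b\leq\rho$ and $j\leq h$, with the following property.

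Let $V'$ be any extension, let $t\in T(V')$ have good lift $t^+$, and let $c_1,\dots,c_h\in V'$. Then $\sum c_j\theta_j\otimes p^{-l}$ vanishes in $H^{n+1}_{(p)}(\cB_{\cZ_t})$ if and only if
\[
\ord\sum_jc_j\pi_{bj}(t^+)\geq0\ \text{ for }b\leq\rho',\qquad\ord\sum_jc_j\pi_{bj}(t^+)>0\ \text{ for }b>\rho' .
\]
\end{theorem}

\begin{proof}
Let $g_e:\cZ\times_PP_e\to T$ be the projection. We first show that one shrinking makes the whole tower topologically constant.

For each of the finitely many torus orbits $\Omega\subseteq\bP^m$, let $g_\Omega:\cZ_\Omega\to T$ be its preimage in $\cZ$. Shrink $T$ so that the constructible sheaves $R^jg_{\Omega!}\bF_p$ are locally constant on $T_K$, and the sheaves $R^jg_{0*}\bF_p$ are locally constant on $T_k$.

Over $\Omega_{\overline K}$, the reduced preimage in $P_e$ is a Galois \'etale cover whose group is a $p$-group. So the direct image of $\bZ/p^r$ from $P_e$ restricts on $\Omega_{\overline K}$ to an iterated extension of constant sheaves $\bF_p$. By d\'evissage, $R^jg_{e*}\bZ/p^r$ is locally constant on $T_K$ for \emph{all} $e$, $j$ and $r$. Likewise $R^jg_{0*}\bZ/p^r$ is locally constant on $T_k$ for all $j$ and $r$.

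Local systems on $T^+_K$ are constant. Hence $t^+$ identifies the system $(\Lambda_e)_e$ of $\cZ_t$ with that of the fiber over the generic point of $T^+$. In particular, $\Lambda$ does not depend on $t^+$. The local rings of $T^+$ are strictly henselian, so specialization maps on $T^+$ are canonical. The one from the closed point of a good lift to $\eta^+$ is an isomorphism. Hence $\Sigma$ is the image of specialization from $\eta^+$, and it too is independent of the good lift.

Let $S$ be the affinoid perfectoid space attached to $\widehat{A^+}$. The sheaves $R^jg_{0*}\bZ/p^r$ are constant on $S$. By the relative comparison theorem and almost acyclicity of $S$,
\[
H^n_v(\cZ_S,\cO^+)[1/p]=\Lambda_0\otimes\widehat{A^+}[1/p],
\]
compatibly with restriction to points. So each $\theta_j$ has a period in this module, whose value at $t^+$ is the period of $\theta_j|_{\cZ_t}$.

As a $\bZ_p$-submodule of a finite-dimensional $\bQ_p$-vector space, $\Lambda$ is isomorphic to $\bQ_p^a\oplus\bZ_p^\rho$. Choose the coordinates $\chi_1,\dots,\chi_\rho$ on the second summand so that the image of $\Sigma$ in $\Lambda/p\Lambda$ is spanned by the first $\rho'$ basis vectors. Then
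\[
\n\Lambda+\fo\Sigma=\{u:\chi_b(u)\in\fo\text{ for }b\leq\rho',\ \ \chi_b(u)\in\n\text{ for }b>\rho'\}.
\]
Choose $\pi_{bj}\in A^+[1/p]$ congruent to $p^{-l}\chi_b(\per\theta_j)$ modulo $p\widehat{A^+}$, and apply Proposition \ref{prop.period}.
\end{proof}

\section{\textnormal{(A2)} for perfectoid pure and BCM-regular pairs}

A fiber $\cY_t$ depends on $t\in T(V)$ and not only on its reduction. To treat all lifts at once we take limits along an ultrafilter, using the catapowers of Schoutens \cite{Schoutens}. Ultraproducts of big Cohen--Macaulay algebras also go back to his work.

Let $t_1,t_2,\ldots\in T(V)$ be a sequence whose reductions lie infinitely often in each dense open subset of $T_k$. Fix a nonprincipal ultrafilter such that each dense open subset contains the reduction of $t_i$ for almost all $i$. Let $V^*$ be the ultrapower of $V$, and put
\[
V_\natural=V^*\big/\textstyle\bigcap_j\varpi^jV^* .
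\]
This is an extension of $V$ with uncountable residue field. The $t_i$ define a map $t^*:A\to V^*$, and hence a generic point $t_\natural\in T(V_\natural)$.

\begin{lemma}\label{lem.section}
The map $V^*\to V_\natural$ has a ring section $\sigma$ with $\sigma\circ t_\natural=t^*$.
\end{lemma}
\begin{proof}
The ring $V^*[1/\varpi]$ is a henselian valuation ring with residue field $V_\natural[1/\varpi]$, of characteristic zero. Since $t_\natural$ is injective, $t^*$ embeds the fraction field of $A$ in $V^*[1/\varpi]$. By Hensel's lemma this subfield extends to a coefficient field. The preimage of $V_\natural$ in $V^*[1/\varpi]$ is $V^*$, so the resulting section maps $V_\natural$ into $V^*$.
\end{proof}

On a finitely generated $A$-subalgebra $A_1\subseteq V_\natural$, the map $\sigma$ is represented by homomorphisms $\sigma_i:A_1\to V$ extending $t_i$, defined for almost all $i$.

Let $\cY\to T$ be flat, affine and of finite type, with fibers of pure dimension $n$. Put $d=n+1$. We consider two kinds of families of pairs $(\cY_t,\Delta_t)$. In each, the stated conditions are required for all generic points $t$ and for general $t$.
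\begin{itemize}
\item[(P)] $\cY_t$ is quasi-Gorenstein, and $\Delta_t=\frac1r\Div(g|_{\cY_t})$ for a fixed function $g$ on $\cY$.
\item[(R)] $\cY_t$ is normal and Cohen--Macaulay. A fixed coherent sheaf $\omega$ on $\cY$ restricts to its canonical module, and $\Delta_t$ is defined by the restriction of a fixed map $\mu:\omega^{\otimes r}\to\cO_\cY$.
\end{itemize}

\begin{theorem}\label{thm.A2}
In case {\rm(P)}, if $(\cY_t,\Delta_t)$ is perfectoid pure for all generic points $t$, then it is perfectoid pure for general $t$. In case {\rm(R)}, the same holds for BCM-regularity.
\end{theorem}

\begin{proof}
Suppose not. The reductions of the bad points of $T(V)$ are dense in $T_k$, so countably many of them are dense. We may therefore choose a sequence $t_i$ as above, together with closed points $x_i$ in the special fiber of $\cY_{t_i}$ at which the property fails. The $x_i$ define a closed point $x$ in the special fiber of $\cY_{t_\natural}$. Let $(R_i,\m_i)$ and $(R,\m)$ be the local rings at $x_i$ and $x$. All have dimension $d$, and the pair on $R$ has the property.

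In affine coordinates $\mathbf u$ on $\cY$ we have $\m=(\varpi,\mathbf u-\mathbf e)$, with entries of $\mathbf e$ in $V_\natural$. Then $\m_i=(\varpi,\mathbf u-\sigma_i(\mathbf e))$ for almost all $i$.

\smallskip
\emph{Case} (P). The function $g$ vanishes at $x$ if and only if it vanishes at almost all $x_i$. If it does, put $\cY^\dagger=\{v^{r+1}=gv\}\subseteq\cY\times\bA^1$. Otherwise put $\cY^\dagger=\cY$ and $v=1$. Embed $\cY^\dagger$ in the chart $y_0\neq0$ of some $\bP^m_T$, and let $\cX$ be its closure. It is flat over $A_{(\varpi)}$, so after shrinking $T$ its fibers have dimension at most $n$.

Let $s$ generate the socle of $H^d_\m(R)$. By Lemma \ref{lem.class}, $\xi=vs$ survives. Fix $D$ as in Theorem \ref{thm.global}(b) for $\cX_{t_\natural}$ and $\xi$, and fix $l$ with $p^l\xi=0$. Let $T'$ be the product of $T$ with the affine space of forms of degree $(p-1)D$. Let $\cZ\to T'$ be the family of the schemes $(\cX_t)_F$. Shrink $T'$ as in Theorem \ref{thm.periods}.

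The point $t_\natural$ is generic and the residue field of $V_\natural$ is uncountable. So Theorem \ref{thm.global}(b) provides a form $F$ over $V_\natural$ such that $t'_\natural=(t_\natural,F)$ lies in $T'(V_\natural)$ and
\[
z\zeta\neq0\quad\text{in }H^d_{(p)}(\cB_{\cZ_{t'_\natural}}).
\]
Top cohomology commutes with base change, so $z\zeta=\sum c_j\theta_j\otimes p^{-l}$ in $H^d_{(p)}(\cO_{\cZ_{t'_\natural}})$ for some $c_j\in V_\natural$.

Cohomology with supports commutes with filtered colimits. So there is a finitely generated $A$-subalgebra $A_1\subseteq V_\natural$, containing $\mathbf e$, the $c_j$ and the coefficients of $F$, over which the class $s$ is defined and the equations
\[
(\varpi,\mathbf u-\mathbf e)\,s=0,\qquad z\zeta=\textstyle\sum c_j\theta_j\otimes p^{-l}
\]
hold. Apply $\sigma_i$. For almost all $i$ we obtain a point $t'_i=(t_i,\sigma_i(F))\in T'(V)$, and a class $s_i\in H^d_{\m_i}(R_i)$ killed by $\m_i$. The global class attached to $vs_i$ is $z\zeta_i=\sum\sigma_i(c_j)\theta_j\otimes p^{-l}$.

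Choose good lifts $t_i^+$ of the $t'_i$. Together they map $\cO(T')^+$ to $\overline V{}^*/\bigcap_j\varpi^j\overline V{}^*$, where $\overline V{}^*$ is the ultrapower of $\overline V$. The image is integral over $V_\natural$, so we obtain a lift $t^+_\natural$ of $t'_\natural$. A function that is a unit at $t^+_\natural$ is a unit at almost all $t_i^+$. Hence $t^+_\natural$ is a good lift.

By Theorem \ref{thm.periods}, some $w=\sum_jc_j\pi_{bj}(t^+_\natural)$ violates its inequality. In particular $w\neq0$, so some power of $w$ is a unit times a power of $\varpi$. Now $w$ is the limit of the elements $w_i=\sum_j\sigma_i(c_j)\pi_{bj}(t_i^+)$. It follows that $\ord w_i=\ord w$ for almost all $i$.

For such $i$, Theorem \ref{thm.periods} shows that $z\zeta_i\neq0$ in $H^d_{(p)}(\cB_{\cZ_{t'_i}})$. By Theorem \ref{thm.global}(a), $vs_i$ survives. In particular $s_i\neq0$, so $s_i$ generates the socle of $H^d_{\m_i}(R_i)$. By Lemma \ref{lem.class} the pair on $R_i$ is perfectoid pure, a contradiction.

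\smallskip
\emph{Case} (R). The section $\sigma$ induces a local map from $R$ to the ultraproduct of the $R_i$, compatible with $\omega$ and $\mu$. Take $\mathbf x$ and $u$ for $R$ as in \eqref{eq.bcm}, and represent their images by sequences $\mathbf x_i$ and $u_i$. For almost all $i$, the sequence $\mathbf x_i$ is a system of parameters of $R_i$, and $u_i$ lies in the socle of $\omega_{R_i}/\mathbf x_i\omega_{R_i}$. So there are perfectoid big Cohen--Macaulay $\widehat R_i^+$-algebras $B_i$ with $\mu(u_i^{\otimes r})^{1/r}\in\mathbf x_iB_i$. Let $B$ be the $\mathbf x$-adic completion of their ultraproduct. It is perfectoid by (F1), and $\mathbf x$ is a regular sequence on it.

Let $S$ be the normalization of the domain $R[\mu(u^{\otimes r})^{1/r}]$. The ultraproduct of the $\widehat R_i^+$ is an absolutely integrally closed local domain. So the map from $R$ to it extends to a localization $S'$ of $S$ at a maximal ideal. Then $B$ is a perfectoid big Cohen--Macaulay $\widehat{S'}$-algebra, and $\mu(u^{\otimes r})^{1/r}\in\mathbf xB$. By \cite[Theorem G]{MS}, $B$ maps to a perfectoid big Cohen--Macaulay algebra over $\widehat{S'}{}^+=\widehat R^+$. This contradicts \eqref{eq.bcm}.
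\end{proof}

The version stated in the introduction follows by taking $g=1$ on the members of a finite affine cover.

\section{The main theorem and its corollaries}

\begin{theorem}\label{thm.main}
Let $X$ be flat and of finite type over $V$, let $\Delta\geq0$ be a $\bQ$-divisor on $X$, and let $\phi:X\to\bP^N_V$ be a $V$-morphism with separably generated residue field extensions. Assume one of the following.
\begin{itemize}
\item[(i)] $X$ is normal, $K_X+\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is BCM-regular.
\item[(ii)] $X$ is quasi-Gorenstein, $\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is perfectoid pure.
\item[(iii)] $X$ is normal and $\bQ$-Gorenstein of index prime to $p$, $\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is perfectoid pure.
\end{itemize}
Then there is a dense open $U\subseteq(\bP^N_k)^\vee$ with the following property. For every hyperplane $H\subseteq\bP^N_V$ with reduction in $U$, the pair $(\phi^{-1}(H),\Delta|_{\phi^{-1}(H)})$ is BCM-regular in case {\rm(i)} and perfectoid pure in cases {\rm(ii)} and {\rm(iii)}.
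\end{theorem}

\begin{proof}
We may assume that $X$ is affine and of pure relative dimension. We may also assume that $\Delta$ is given globally by a map $\mu$ in case (i), and by a function $g$ otherwise.

In cases (i) and (ii), consider the family $\cH\to T$ of Section \ref{sec.CGM}, with the pullback of $(\omega_X,\mu)$ or of $g$. By Lemma \ref{lem.generic} and Proposition \ref{prop.A1}, its fibers over generic points have the required property. In Lemma \ref{lem.general}, avoid the generic points of the singular locus and of $\operatorname{Supp}\Delta$ in case (i), and the associated points of $\cO_X/g$ in case (ii). Then the family is of type (R) or (P), respectively, and $\Delta_t=\Delta|_{\cH_t}$. Now apply Theorem \ref{thm.A2}.

We reduce (iii) to (ii) with an index-one cover, as in \cite{Pure}. Assume that $eK_X\sim0$ with $p\nmid e$, and let
\[
X'=\Spec\bigoplus_{j\in\bZ/e}\cO_X(jK_X).
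\]
This scheme is quasi-Gorenstein, and it is \'etale over $X$ outside codimension two. Its reduced fibers over $X$ are \'etale, and the $e$th roots of unity act transitively on their points. In particular, $X'\to\bP^N_V$ has separably generated residue field extensions.

We claim that the pullback pair on $X'$ is perfectoid pure. Let $(R,\m)$ be a local ring of $X$ at a point of $X_k$, of dimension $d$, with witnesses $B$ and $y$. Let $R'$ be the corresponding semilocal ring of $X'$. By (F2), $R'\otimes B\to(R'\otimes B)_\pd$ is an isomorphism outside codimension two in $\Spec R$. It therefore induces an isomorphism on $H^d_\m$.

Let $s$ generate the socle of the summand $H^d_\m(\omega_R)$ of $H^d_\m(R')$. Then $y^{1-1/q}s$ is nonzero in $H^d_\m((R'\otimes B)_\pd)$ for all $q$. Under Matlis duality $s$ is the projection $R'\to R\to R/\m$. So it is killed by the homogeneous nonunits of $R'$, which generate the Jacobson radical. Hence the pair is perfectoid pure at one maximal ideal of $R'$, and by transitivity at all of them. This proves the claim.

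By (ii), the pair on the preimage $X'_H$ of a general hyperplane is perfectoid pure. The map $\cO_{\phi^{-1}(H)}\to\cO_{X'_H}$ splits, so the same holds on $\phi^{-1}(H)$.
\end{proof}

\begin{corollary}\label{cor.easy}
Let $X\subseteq\bP^N_V$ be flat over $V$. If $X$ is Gorenstein and perfectoid pure (respectively, $\bQ$-Gorenstein and BCM-regular), then a general hyperplane section of $X$ is perfectoid pure (respectively, BCM-regular).
\end{corollary}

The next corollary is the counterpart of the statement for divisorially $F$-regular pairs in \cite{SZ}.

\begin{corollary}
In case {\rm(i)} of Theorem \ref{thm.main}, let $H$ be general. Then $(X,\Delta+\phi^{-1}(H))$ is purely BCM-regular, in the sense of \cite{MSTWW}, at every point of the special fiber of $\phi^{-1}(H)$.
\end{corollary}
\begin{proof}
The Cartier divisor $\phi^{-1}(H)$ is normal by Lemma \ref{lem.general}, and the different on it is $\Delta|_{\phi^{-1}(H)}$. Apply Theorem \ref{thm.main} and the inversion of adjunction theorem of \cite{MSTWW}.
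\end{proof}

\section{Further questions and remarks}\label{sec.questions}

Theorems \ref{thm.global} and \ref{thm.periods} apply to any top local cohomology class of any scheme. The hypotheses on $K_X$ serve only to express perfectoid purity as the survival of one such class.

\begin{question}
Does Theorem \ref{thm.main} hold for all perfectoid pure pairs in the sense of \cite{Pairs}, including those that are not $\bQ$-Gorenstein?
\end{question}

In characteristic $p$, a single Frobenius splitting yields a boundary of index prime to $p$. We know of no substitute for this in mixed characteristic.

The open set in Theorem \ref{thm.main} is obtained by contradiction, so we also ask the following.

\begin{question}
Is there a stratification of $X_k$ such that every hypersurface transverse to all strata inherits perfectoid purity, whatever its degree?
\end{question}

\end{document}
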